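# Critical Sobolev extremals and Lane–Emden thresholds on Cayley graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on every Cayley graph of $\mathbb Z^d$ the critical $\ell^p$-Sobolev inequalities of first and second order have extremals, for every admissible $p>1$. Hence the critical $p$-Laplace equation and the critical Lane–Emden system have positive solutions, as conjectured by Hua–Li and by Hua–Li–Münch. The accompanying subcritical Liouville conjectures fail for every such $p$. A Liouville theorem does hold strictly beyond the Serrin exponent, so the existence threshold is neither of the two classical exponents. Finally, on the discrete Heisenberg group the existence of a critical extremal depends on the generating set.

## 1. Introduction

Let $\Gamma$ be a group with a finite generating set $\Sigma$ and polynomial growth of degree $d$. Write $x\sim y$ for adjacency in the Cayley graph, and put
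$$\Delta_pu(x)=\sum_{y\sim x}|u(y)-u(x)|^{p-2}(u(y)-u(x)),\qquad \Delta=\Delta_2 .$$
For $1<p<d$ and $p^*=dp/(d-p)$, the Sobolev inequality
$$S\|u\|_{p^*}^p\le\sum_{\text{edges }\{x,y\}}|u(x)-u(y)|^p \tag{1}$$
holds with a best constant $S>0$ [VSC]. Its positive extremals, suitably normalized, solve the case $q=p^*$ of
$$-\Delta_pu=u^{q-1}.\tag{2}$$
For $1<p<d/2$, the second-order inequality
$$S\|u\|_{dp/(d-2p)}^p\le\|\Delta u\|_p^p\tag{3}$$
leads in the same way to the Lane–Emden system
$$-\Delta u=v^\alpha,\qquad-\Delta v=u^\beta,\tag{4}$$
with $\alpha=1/(p-1)$ and $(\alpha,\beta)$ on the critical hyperbola $\frac1{\alpha+1}+\frac1{\beta+1}=1-\frac2d$.

### Previous results

- Hua and Li [HL] found extremals for supercritical exponents, and hence positive solutions of (2) for $q>p^*$. They conjectured that on $\mathbb Z^d$ equation (2) has a positive solution for $q=p^*$ and none for $q<p^*$.
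- Hua, Li and Münch [HLM, Conjecture 4] made the same two conjectures for (4), after treating its supercritical case on groups of polynomial growth.
- For $p=2$, Gu, Huang and Sun [GHS] excluded positive solutions up to the Serrin exponent $q=2(d-1)/(d-2)$; see also [CHZ].
- For $p=2$ on the standard lattice, He and Ji [HJ] proved that (1) has an extremal. Garay and Novoa [GN] then found positive solutions for $q$ slightly below $2^*$.

The last two results cover $p=2$ in (2) and the diagonal $\alpha=\beta$ in (4). To my knowledge, the conjectures were open for every other $p>1$ and at every other point of the hyperbola. I also know of no nonexistence theorem beyond the Serrin exponent, and no result on critical extremals for nonabelian groups.

### New results

**Theorem A.** Let $\Gamma=\mathbb Z^d$ with any finite generating set, and let $1<p<d$. Then (1) has a positive extremal. Moreover, there is $\varepsilon>0$ such that (2) has a positive solution for every $q\in(p^*-\varepsilon,p^*]$.

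**Theorem B.** Let $\Gamma=\mathbb Z^d$, $d\ge3$, with any finite generating set. Then (3) has a positive extremal for every $1<p<d/2$. For every pair $\alpha,\beta_*>0$ on the critical hyperbola, there is $\varepsilon>0$ such that (4) has a positive solution for every $\beta\in(\beta_*-\varepsilon,\beta_*]$.

**Theorem C.** On every Cayley graph of polynomial growth of degree $d$, and for every $1<p<d$, there is $\varepsilon>0$ such that (2) has no positive solution when
$$p<q<\frac{p(d-1)}{d-p}+\varepsilon .$$
No decay or summability is assumed.

Let $q_c$ be the infimum of the exponents $q>p$ for which (2) has a positive solution on $\mathbb Z^d$. Theorems A and C give
$$\frac{p(d-1)}{d-p}<q_c<\frac{pd}{d-p}.$$

Let $\mathbb H$ be $\mathbb R^3$ with the product $(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy')$. Its integer points form the discrete Heisenberg group $\mathbb H_{\mathbb Z}$, for which $d=4$. Let $\mathsf a,\mathsf b,\mathsf c$ be the coordinate vectors, and put
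$$\Sigma_0=\{\mathsf a,\mathsf b\},\qquad \Sigma_n=\{\mathsf a,\mathsf b,\mathsf c,\mathsf c^2,\dots,\mathsf c^n\}.$$

**Theorem D.** Let $\Gamma=\mathbb H_{\mathbb Z}$ and $p=2$.

1. For $\Sigma_0$, the conclusions of Theorem A hold.
2. For $\Sigma_n$ with $n$ large, (1) has no extremal, and its best constant equals that of the continuous group $\mathbb H$.

So Theorem A does not extend to all Cayley graphs of polynomial growth. We do not compute $q_c$ or show that the solvable exponents form an interval. Theorem D(2) does not exclude solutions that are not extremals.

### Method

The strategy comes from Dovetta and Tentarelli's study of the $L^2$-critical Schrödinger equation on metric graphs [DT, Lemma 3.2 and Propositions 3.3–3.4]. They compare the best constant on a graph with that of the scale-invariant model seen by noncompact sequences. A strictly better constant is attained, and it yields solutions for an interval of masses where the model has only one mass. Other graphs have exactly the model constant and no extremal. The strict-inequality principle itself goes back to Aubin, Brezis–Nirenberg and Lions.

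Here the model appears at large scales, and the parameter that gains an interval is the exponent. Lemma 6 plays the role of the modified Gagliardo–Nirenberg inequality of [AST] used in [DT].

## 2. Setting and compactness

In Sections 2–6, $\Gamma$ is $\mathbb Z^d$ or $\mathbb H_{\mathbb Z}$, and we may assume $\Sigma\cap\Sigma^{-1}=\emptyset$. Put $D_su(x)=u(xs)-u(x)$. We treat two orders $k$ together:
$$E(u)=\sum_{s\in\Sigma}\|D_su\|_p^p\quad(k=1),\qquad E(u)=\|\Delta u\|_p^p\quad(k=2,\ \Gamma=\mathbb Z^d).$$
For $1<p<d/k$, let
$$q_*=\frac{dp}{d-kp},\qquad \mathcal D=\{u\in\ell^{q_*}:E(u)<\infty\},\qquad S=\inf\{E(u):u\in\mathcal D,\ \|u\|_{q_*}=1\}.$$
We give $\mathcal D$ the norm $E^{1/p}$. For $k=1$, the truncations $\operatorname{sgn}(u)(|u|-\epsilon)_+$ show that finitely supported functions are dense.

For $k=2$, put $\partial_s=s\cdot\nabla$ and $\mathcal L=\sum_{s\in\Sigma}\partial_s^2$. The Green function $G>0$ of $-\Delta$ and the fundamental solution $G_\infty$ of $-\mathcal L$ satisfy
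$$G(x)/G_\infty(x)\to1\qquad(|x|\to\infty)\tag{5}$$
by [LL, Theorem 4.3.1]. The Hardy–Littlewood–Sobolev inequality therefore gives
$$\|G*f\|_{t_2}\le C\|f\|_{t_1},\qquad 1<t_1<\tfrac d2,\quad \tfrac1{t_2}=\tfrac1{t_1}-\tfrac2d.\tag{6}$$
A harmonic function tending to zero at infinity vanishes. Hence $f\mapsto G*f$ is an isometry of $\ell^p$ onto $\mathcal D$, and $S>0$. By duality, the same fact shows that finitely supported functions are dense.

The *model constant* $S_\infty$ is the infimum, over $\|U\|_{L^{q_*}}=1$, of

- $\sum_s\|\partial_sU\|_p^p$ on $\mathbb R^d$, if $\Gamma=\mathbb Z^d$ and $k=1$;
- $\|\mathcal LU\|_p^p$ on $\mathbb R^d$, if $k=2$;
- $\|\partial_{\mathsf a}U\|_2^2+\|\partial_{\mathsf b}U\|_2^2$ on $\mathbb H$, if $\Gamma=\mathbb H_{\mathbb Z}$ and $p=2$. Here $\partial_{\mathsf a}=\partial_x$ and $\partial_{\mathsf b}=\partial_y+x\partial_z$.

Call $u$ *centred* if $|u|$ is maximal at the identity. Every $u\in\mathcal D$ has a centred left translate.

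**Lemma 1.** A centred minimizing sequence $(u_j)$ with $\|u_j\|_\infty\not\to0$ has a subsequence converging in $\mathcal D$ to an extremal.

*Proof.* A subsequence converges pointwise to some $u\ne0$, and $u\in\mathcal D$ by Fatou's lemma. Let $t=\|u\|_{q_*}^{q_*}\in(0,1]$. The Brezis–Lieb lemma [BL] gives
$$S=E(u)+\lim E(u_j-u)\ge S\big(t^{p/q_*}+(1-t)^{p/q_*}\big).$$
Since $p<q_*$, this forces $t=1$ and $E(u_j-u)\to0$. ∎

We shall verify two properties.

**(V)** If some minimizing sequence has $\|u_j\|_\infty\to0$, then $S\ge S_\infty$.

**(G)** $S<S_\infty$.

By Lemma 1, together they imply:

**(C)** Every centred minimizing sequence has a subsequence converging in $\mathcal D$.

**Lemma 2.** Property (V) holds on $\mathbb Z^d$ for $k=1,2$.

*Proof.* Write $\bar u(y)=u(\lfloor y\rfloor)$ for $y\in\mathbb R^d$.

*Case $k=1$.* Let $\tilde u_j$ be the multilinear interpolation of $u_j$. Since $\Sigma$ generates $\mathbb Z^d$, the norms $\|\nabla\tilde u_j\|_p$ and $\|\tilde u_j-\bar u_j\|_p$ are bounded. Let $U_j$ be a mollification of $\tilde u_j$ at scale $R\ge1$. Then
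$$\|\nabla^2U_j\|_p\le C/R,\qquad\|U_j-\bar u_j\|_p\le CR,\qquad\|U_j-\bar u_j\|_\infty\le2\|u_j\|_\infty .$$
For fixed $R$, the last two bounds give $\|U_j\|_{q_*}\to1$.

Jensen's inequality gives $\|U_j(\cdot+s)-U_j\|_p\le\|D_su_j\|_p$. By Taylor's formula, $\|\partial_sU_j\|_p\le\|D_su_j\|_p+C/R$. Thus $S_\infty\le S+C/R$ for every $R$.

*Case $k=2$.* The functions $f_j=|\Delta u_j|$ are bounded in $\ell^p$ and tend to zero uniformly, so $\|f_j\|_{q_*}\to0$. By (5), for each $\epsilon>0$ there is $R$ such that
$$|\bar u_j(y)|\le(1+\epsilon)(G_\infty*\bar f_j)(y)+C\sum_{x\in\mathbb Z^d,\ |x|\le R}\bar f_j(y-x).$$
Taking $L^{q_*}$ norms and letting $j\to\infty$ gives $1\le(1+\epsilon)(S/S_\infty)^{1/p}$. ∎

## 3. The strict gap in first order

The model extremal need not be $C^2$, so we avoid expanding its sampled energy. Instead we average over all positions of the sampling lattice.

**Proposition 3.** For $k=1$, property (G) holds on every Cayley graph of $\mathbb Z^d$. It also holds on $(\mathbb H_{\mathbb Z},\Sigma_0)$ with $p=2$.

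*Proof.* On $\mathbb R^d$, let $N$ be the norm dual to $\xi\mapsto(\sum_s|s\cdot\xi|^p)^{1/p}$. The latter norm is strictly convex, so $N$ is $C^1$ away from the origin. By [CNV] on $\mathbb R^d$ and [JL] on $\mathbb H$, the constant $S_\infty$ is attained by, respectively,
$$U=c\,(1+N(x)^{p/(p-1)})^{-(d-p)/p},\qquad U=c\,\big((1+x^2+y^2)^2+16(z-\tfrac{xy}2)^2\big)^{-1/2}.$$
Both functions are $C^1$. Choose $c$ so that $F=U^{q_*}$ has integral $1$.

Let $\delta_h$ be the dilation $x\mapsto hx$, respectively $(x,y,z)\mapsto(hx,hy,h^2z)$. For $s\in\Sigma$ write $s^t=ts$. Then $\delta_hs=s^h$, and $g\mapsto gs^t$ is the flow of $\partial_s$ and preserves Lebesgue measure.

Let $Q$ be the half-open unit cube. The sets $Q\gamma$, $\gamma\in\Gamma$, tile the model group. For $\omega\in Q$ put
$$u_\omega(\gamma)=U(\delta_h(\omega\gamma)),\qquad A(\omega)=h^{d-p}E(u_\omega),\qquad B(\omega)=h^d\sum_\gamma F(\delta_h(\omega\gamma)).$$
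By (1),
$$A(\omega)\ge S\,B(\omega)^{p/q_*}.\tag{7}$$

*Step 1: the norm loses $o(h^2)$.* The tiling gives $\int_QB=1$. Each partial derivative of $B$ is a linear combination, with coefficients $O(h)$, of sums
$$h^d\sum_\gamma(WF)(\delta_h(\omega\gamma)).$$
Here $W$ is a coordinate derivative on $\mathbb R^d$, or one of $\partial_x+y\partial_z$, $\partial_y$, $\partial_z$ on $\mathbb H$.

Each $WF$ is continuous, has integral zero, and is $O(|g|^{-d-1})$ at infinity, where $|g|$ is a $\delta_h$-homogeneous norm. So these Riemann sums tend to zero uniformly in $\omega$. Hence $B=1+o(h)$ uniformly, and
$$\int_QB^{p/q_*}\ge1-C\int_Q(B-1)^2=1-o(h^2).\tag{8}$$

*Step 2: the energy gains $ch^2$.* Put $f_s=\partial_sU$. The tiling gives
$$\int_QA=\sum_s\int\Big|\int_0^1f_s(gs^{th})\,dt\Big|^pdg .$$
Therefore
$$S_\infty-\int_QA=\sum_s\int\Big[\int_0^1|f_s(gs^{th})|^pdt-\Big|\int_0^1f_s(gs^{th})\,dt\Big|^p\Big]dg.\tag{9}$$
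Each bracket is nonnegative by Jensen's inequality.

Fix $s$ and write $f=f_s$. This function is continuous and not identically zero. Suppose that $\partial_sf$ vanished as a distribution on $\{f\ne0\}$. Then $f$ would be a nonzero constant along a whole flow line, and $U$ would be unbounded. So there are a ball $\Omega$, with $f\neq0$ on $\overline\Omega$, and $\zeta\in C_c^\infty(\Omega)$ such that $\int f\,\partial_s\zeta\ne0$.

The function $|t|^p$ has positive second derivative away from $0$. So for small $h$ and $g\in\Omega$, the bracket in (9) is at least
$$c\int_0^1\!\!\int_0^1|f(gs^{th})-f(gs^{t'h})|^2\,dt\,dt'.$$
Moving the translations onto $\zeta$ gives
$$\int\zeta(g)\big(f(gs^{th})-f(gs^{t'h})\big)dg=-(t-t')h\int f\,\partial_s\zeta+O(h^2).$$
By Cauchy–Schwarz, (9) is at least $ch^2$ for some $c>0$.

With (7) and (8), this gives $S(1-o(h^2))\le S_\infty-ch^2$. Hence $S<S_\infty$. ∎

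## 4. The strict gap in second order

**Proposition 4.** Property (G) holds for $k=2$.

*Proof.* Give $\mathbb R^d$ the Euclidean structure in which $\mathcal L$ is the Laplacian. Put $\alpha=1/(p-1)$ and $\beta=q_*-1$. By [L, Corollary I.2] and [HV], the model inequality has an extremal $U$ that belongs to a positive, smooth, radially decreasing solution of
$$-\mathcal LU=V^\alpha,\qquad-\mathcal LV=U^\beta,\qquad U\in L^{\beta+1},\quad V\in L^{\alpha+1}.$$

The function $-r^{d-1}U'(r)=\int_0^rt^{d-1}V^\alpha\,dt$ is increasing and is at least $r^dV(r)^\alpha/d$. Integrating $U'$ from $r$ to $\infty$ gives $r|U'|\le(d-2)U$, and then $r^2V^\alpha\le CU$. The symmetric bounds hold for $V$. Differentiating the radial equations, we obtain by induction
$$|\nabla^jU|\le C_j\langle x\rangle^{-j}U,\qquad|\nabla^jV|\le C_j\langle x\rangle^{-j}V,\qquad\langle x\rangle=1+|x|.\tag{10}$$
In particular, $U$ and $V$ vary by a bounded factor on unit balls. Since $\langle x\rangle^{-4}\in L^{d/2}$, Hölder's inequality gives
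$$\langle x\rangle^{-4}U\in L^p,\qquad\langle x\rangle^{-4}UV\in L^1.\tag{11}$$
By (10), all derivatives of $U^{\beta+1}$ and $V^{\alpha+1}$ are integrable. By Poisson summation, their Riemann sums on $h\mathbb Z^d$ equal their integrals up to $o(h^2)$.

Let $u_h(x)=U(hx)$ for $x\in\mathbb Z^d$, and put $P=\sum_s\partial_s^4U$. Taylor's formula and (10) give
$$-h^{-2}\Delta u_h(x)=\Big(V^\alpha-\frac{h^2}{12}P+O\big(h^4\langle\cdot\rangle^{-4}U\big)\Big)(hx).$$
For $a>0$, the difference $|a+b|^p-a^p-pa^{p-1}b$ is $O(|b|^p)$ if $p\le2$, and $O(|b|^p+a^{p-2}b^2)$ if $p>2$. By (11) and Hölder's inequality, these remainders contribute $O(h^{2p}+h^4)=o(h^2)$ to the Riemann sum. Thus
$$h^{d-2p}E(u_h)=\int|\mathcal LU|^p-\frac{ph^2}{12}\int VP+o(h^2),\qquad h^d\|u_h\|_{q_*}^{q_*}=\int U^{q_*}+o(h^2).$$

Since $U$ and $V$ are radial, $\int V\partial_s^4U$ depends only on $|s|$. Average over directions and integrate by parts, which (10) and (11) permit:
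$$\int V\partial_s^4U=\frac{3|s|^4}{d(d+2)}\int V\mathcal L^2U=\frac{3|s|^4}{d(d+2)}\int U^\beta V^\alpha>0 .$$
So $E(u_h)<S_\infty\|u_h\|_{q_*}^p$ for small $h$. ∎

## 5. Solutions at and below the critical exponent

For $q<q_*$ the $\ell^q$ norm is unbounded on every ball of $\mathcal D$, so we cannot simply perturb an extremal. We impose an auxiliary constraint and show that it is inactive.

**Proposition 5.** Assume (C). Then there is $\varepsilon>0$ such that for each $q\in(q_*-\varepsilon,q_*]$ there are a positive $u\in\mathcal D$ and $\lambda>0$ with
$$-\Delta_pu=\lambda u^{q-1}\quad(k=1),\qquad\qquad(-\Delta u)^{p-1}=\lambda\,G*u^{q-1}\quad(k=2).\tag{12}$$
For $k=2$ we have $-\Delta u\ge0$. For $q=q_*$, the function $u$ is an extremal.

*Proof.* For $k=1$, let $\mathcal P=\{u\in\mathcal D:u\ge0\}$ and $\chi_x=\mathbf 1_{\{x\}}$. For $k=2$, let $\mathcal P=\{u\in\mathcal D:-\Delta u\ge0\}$ and $\chi_x=G(\cdot-x)$.

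Replacing $u$ by $|u|$, respectively $G*|\Delta u|$, does not increase the Sobolev quotient. So there is an extremal in $\mathcal P$, and $S$ is approached by finite nonnegative combinations of the $\chi_x$. Any nonzero solution of (12) in $\mathcal P$ is positive, by connectedness if $k=1$ and because $G>0$ if $k=2$.

Fix $m>q_*/p$ and put
$$\Psi_q(u)=\|u\|_q^q-E(u)^m .$$
At a nonzero $u\in\mathcal P\cap\ell^q$, the derivative of $\Psi_q$ in the direction $\chi_x$ is a positive multiple of the right side minus the left side of (12) at $x$, with
$$\lambda=\frac q{mp\,E(u)^{m-1}}.$$
The function $\Phi(e)=(e/S)^{q_*/p}-e^m$ has a unique maximum point $e_*>0$. An extremal in $\mathcal P$ with energy $e_*$ maximizes $\Psi_{q_*}$ on $\mathcal D$, so it solves (12) with $q=q_*$.

Now let $q_n\uparrow q_*$ with $q_n<q_*$. It suffices to solve (12) along a subsequence. Fix $r\in(p,q_*)$ so close to $q_*$ that:

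- if $k=1$, then $\nu:=r/q_*>1-1/p$;
- if $k=2$, then $\frac1{r_1}:=\frac1r+\frac2d<1$ and $\frac1{r_2}:=\frac{p-1}r+\frac{2p}d<1$.

The second choice is possible because at $r=q_*$ these numbers equal $1/p$ and $1-1/q_*$. In both cases $\chi_x\in\ell^r$. Define
$$K_n=\Big\{u\in\mathcal P:\|u\|_r\le\frac1{q_*-q_n}\Big\},\qquad M_n=\sup_{K_n}\Psi_{q_n}.$$
Suppose $\|w\|_r\le2/(q_*-q_n)$ and $0\le q_*-t_n\le C(q_*-q_n)$. Interpolation between $\ell^r$ and $\ell^{q_*}$ then gives
$$\|w\|_{t_n}^{t_n}\le(1+o(1))\,\|w\|_{q_*}^{\,q_*-o(1)},\tag{13}$$
where the terms $o(1)$ do not depend on $w$. In particular $M_n<\infty$, and maximizing sequences have bounded energy.

*Step 1: almost maximizers converge.* Let $u_n\in K_n$ be centred, with $\Psi_{q_n}(u_n)\ge M_n-o(1)$. Testing with finite combinations of the $\chi_x$ gives $\liminf M_n\ge\Phi(e_*)$. By (13), $E(u_n)$ is bounded and
$$\Phi(e_*)-o(1)\le\|u_n\|_{q_*}^{q_*}-E(u_n)^m\le\Phi(E(u_n)).$$
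So $E(u_n)\to e_*$, and $u_n/\|u_n\|_{q_*}$ is a minimizing sequence for $S$. By (C), a subsequence of $(u_n)$ converges in $\mathcal D$.

*Step 2: $M_n$ is attained.* For each $n$ take a centred maximizing sequence $(v_{n,j})_j$. Passing to a subsequence, $v_{n,j}\to v_n\in K_n$ pointwise and $E(v_{n,j}-v_n)\to e_n$. By the Brezis–Lieb lemma, $E(v_{n,j})\to E(v_n)+e_n$.

Choose $u_n=v_{n,j_n}$ with $j_n$ so large that Step 1 applies, $u_n-v_n\to0$ pointwise, and $E(u_n)=E(v_n)+e_n+o(1)$. Along a subsequence, $u_n\to u$ in $\mathcal D$. Fatou's lemma gives $\liminf E(v_n)\ge E(u)=e_*$. Hence $e_n\to0$, $E(v_n)\to e_*$, and $v_n\to u$ in $\mathcal D$.

Apply the Brezis–Lieb lemma in $\ell^{q_n}$, and (13) to $v_{n,j}-v_n$. For some $\kappa>0$ and all large $n$,
$$M_n\le\|v_n\|_{q_n}^{q_n}+Ce_n^{1+\kappa}-(E(v_n)+e_n)^m\le\Psi_{q_n}(v_n)+Ce_n^{1+\kappa}-ce_n\le\Psi_{q_n}(v_n).$$
So $v_n$ is a maximizer.

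*Step 3: the constraint is inactive.* Write $v=v_n$ and $q=q_n$. If $v(x)>0$ (for $k=1$) or $-\Delta v(x)>0$ (for $k=2$), then $v-t\chi_x\in K_n$ for small $t>0$. So (12) holds at $x$ with "$\le$". At all other points that inequality is trivial. The multipliers $\lambda$ are bounded in $n$.

If $k=1$, put $\mu=1-p(1-\nu)>0$. For $a,b\geq0$, Hölder's inequality applied to $\int_b^at^{\nu-1}dt$ gives
$$|a^\nu-b^\nu|^p\le C|a-b|^{p-1}|a^\mu-b^\mu|.$$
Test the inequality for $v$ with the finitely supported function $(v^\mu-\epsilon)_+$, and let $\epsilon\to0$. This yields
$$S\|v\|_r^{\nu p}\le E(v^\nu)\le C\sum v^{q-p}v^{\nu p}.$$

If $k=2$, two applications of (6) give
$$\|v\|_r^{p-1}\le C\|\Delta v\|_{r_1}^{p-1}\le C\|G*v^{q-1}\|_{r_1/(p-1)}\le C\|v^{q-p}v^{p-1}\|_{r_2}.$$

In either case, split off a finite set $\Omega$ and apply Hölder's inequality on its complement. Put $\vartheta=\nu p$ if $k=1$ and $\vartheta=p-1$ if $k=2$. Then
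$$\|v_n\|_r^\vartheta\le C_\Omega+C\Big(\sum_{\Omega^c}v_n^{t_n}\Big)^{kp/d}\|v_n\|_r^\vartheta,\qquad t_n=\frac{d(q_n-p)}{kp}=q_*-\frac d{kp}(q_*-q_n).$$
Here $C$ depends on neither $n$ nor $\Omega$, and $C_\Omega$ does not depend on $n$.

By (13), $\limsup_n\sum_{\Omega^c}v_n^{t_n}\le\sum_{\Omega^c}u^{q_*}$. For large $\Omega$ we can therefore absorb the last term, so $\|v_n\|_r$ is bounded. Since $1/(q_*-q_n)\to\infty$, for large $n$ we also have $v_n+t\chi_x\in K_n$ for small $t>0$. Hence (12) holds with equality. ∎

**Proof of Theorems A and B.** Lemma 2 and Propositions 3 and 4 give (C), so Proposition 5 applies. Decrease $\varepsilon$ so that $q>p$. For $k=1$, a multiple of $u$ solves (2).

For $k=2$, take $p=1+1/\alpha$ and $q=\beta+1$, and put $v=(-\Delta u)^{p-1}$. Then $-\Delta u=v^\alpha$ and $-\Delta v=\lambda u^\beta$. Since $\alpha\beta>1$, suitable multiples of $u$ and $v$ solve (4). ∎

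## 6. The Heisenberg group

Here $p=2$, $q_*=4$, and $\|\cdot\|$ is the $\ell^2$ norm. Let $E_n$, $S_n$ and $L_n=\sum_{s\in\Sigma_n}D_s^*D_s$ be the energy, the best constant and the operator $-\Delta$ for $\Sigma_n$. Constants $C$ do not depend on $n$. By truncation, it suffices to prove the next two lemmas for finitely supported $u$.

Let $\mathcal A$ be the real group algebra, spanned by the operators $R_\eta u(\gamma)=u(\gamma\eta)$. Let $\mathcal I$ be its augmentation ideal, spanned by the $D_\eta=R_\eta-1$. We use three facts.

- $\mathcal I=\mathcal AD_{\mathsf a}+\mathcal AD_{\mathsf b}$, and $\mathcal I$ is closed under adjoints.
- Since $D_{\eta\eta'}=D_\eta+D_{\eta'}+D_\eta D_{\eta'}$, we have $D_{(i,j,l)}\equiv iD_{\mathsf a}+jD_{\mathsf b}\pmod{\mathcal I^2}$.
- $D_{\mathsf c}$ is central, all commutators lie in $\mathcal AD_{\mathsf c}$, and $[D_{\mathsf a},D_{\mathsf b}]=R_{\mathsf{ba}}D_{\mathsf c}$.

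**Lemma 6 (model constant with a remainder).** If $0\le u\in\mathcal D$ and $\|u\|_4=1$, then
$$S_\infty\le E_0(u)+C\big(\|L_0u\|^2+\|D_{\mathsf c}u\|^2+E_0(u^2)\big).$$

*Proof.* Let $\phi=(1-|x|)_+(1-|y|)_+(1-|z|)_+$. Put $\phi_\gamma(g)=\phi(\gamma^{-1}g)$ and $Ju=\sum_\gamma u(\gamma)\phi_\gamma$. Since
$$(i,j,l)^{-1}(x,y,z)=(x-i,\ y-j,\ z-l-i(y-j)),$$
the interpolation $J$ reproduces the functions $1$, $x$ and $y$.

*Step 1: the norm.* For $t_1,\dots,t_4\ge0$,
$$\sum t_i^4-4\prod t_i=(t_1^2-t_2^2)^2+(t_3^2-t_4^2)^2+2(t_1t_2-t_3t_4)^2\le4(\max t_i^2-\min t_i^2)^2 .$$
Fix $g$, and average over independent choices $t_i=u(\gamma_i)$ with probabilities $\phi_{\gamma_i}(g)$. This bounds $J(u^4)(g)-Ju(g)^4$ by the squared oscillation of $u^2$ on $\{\gamma:\phi_\gamma(g)>0\}$. That set has bounded diameter in the Cayley graph. Since $\int\phi=1$, integration gives
$$\|Ju\|_4^4\ge1-CE_0(u^2).\tag{14}$$

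*Step 2: the energy.* Put $\nabla_H=(\partial_{\mathsf a},\partial_{\mathsf b})$ and $w(\eta)=-\frac12\int\nabla_H\phi\cdot\nabla_H\phi_\eta$. The function $w$ has finite support and sum zero. By left invariance,
$$\int|\nabla_HJu|^2=\sum_\eta w(\eta)\|D_\eta u\|^2=E_0(u)+\langle Tu,u\rangle,\qquad T=\sum_\eta w(\eta)D_\eta^*D_\eta-L_0 .$$
For $\ell=\xi_1x+\xi_2y$, the reproducing property gives, almost everywhere,
$$-\tfrac12\sum_{\gamma,\gamma'}\nabla_H\phi_\gamma\cdot\nabla_H\phi_{\gamma'}\,(\ell(\gamma)-\ell(\gamma'))^2=|\nabla_H\ell|^2=|\xi|^2 .$$
Integrating over the fundamental domain $[0,1)^3$ yields $\sum_\eta w(\eta)\ell(\eta)^2=|\xi|^2$. By the second fact above, $T\in\mathcal I^3$.

The group automorphism $\iota(x,y,z)=(-x,-y,z)$ fixes $\phi$ and changes the sign of $\nabla_H$. So $w\circ\iota=w$, and the induced automorphism of $\mathcal A$ fixes $T$. This automorphism acts as $-1$ on $\mathcal I/\mathcal I^2$, and hence on $\mathcal I^3/\mathcal I^4$. Therefore $T\in\mathcal I^4$.

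Put $\Theta=\sum_{s,t\in\Sigma_0}\|D_sD_tu\|$. Each $T'\in\mathcal I^2$ satisfies $\|T'u\|\le C_{T'}\Theta$. Hence
$$\int|\nabla_HJu|^2\le E_0(u)+C\Theta^2.\tag{15}$$

*Step 3: second differences.* We have
$$\|L_0u\|^2=\|D_{\mathsf a}^2u\|^2+\|D_{\mathsf b}^2u\|^2+2\langle D_{\mathsf b}^*D_{\mathsf b}D_{\mathsf a}^*D_{\mathsf a}u,u\rangle .$$
Moving $D_{\mathsf b}$ to the right end changes the last operator by an element of $\mathcal I^2D_{\mathsf c}$. So the last inner product equals $\|D_{\mathsf a}D_{\mathsf b}u\|^2+O(\Theta\|D_{\mathsf c}u\|)$. Also $\|D_{\mathsf b}D_{\mathsf a}u\|\le\|D_{\mathsf a}D_{\mathsf b}u\|+\|D_{\mathsf c}u\|$. It follows that
$$\Theta^2\le C(\|L_0u\|^2+\|D_{\mathsf c}u\|^2).$$
Insert this, (14) and (15) into $S_\infty\|Ju\|_4^2\le\int|\nabla_HJu|^2$. ∎

**Lemma 7.** For $0\le u\in\mathcal D$:

(a) $\|u\|_6^3\le32\,E_0(u)\|D_{\mathsf c}u\|$;

(b) $\|D_{\mathsf c}u\|^3\le CE_0(u)\|L_0u\|$;

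(c) $\|L_0u\|\le\|L_nu\|$;

(d) $E_n(u)\ge E_0(u)+\frac n4\|D_{\mathsf c}u\|^2$.

*Proof.* (a) We follow the Loomis–Whitney argument. For $s\in\{\mathsf a,\mathsf b,\mathsf c\}$, the value $u^4(\gamma)$ is at most the sum $F_s$ of $|D_s(u^4)|$ over the coset $\gamma\langle s\rangle$. These cosets are labelled by $(y,z)$, $(x,z-xy)$ and $(x,y)$, respectively. Cauchy–Schwarz, first in $z$ and then in $(x,y)$, gives
$$\|u\|_6^6\le\sum_{x,y,z}\big(F_{\mathsf a}(y,z)F_{\mathsf b}(x,z-xy)F_{\mathsf c}(x,y)\big)^{1/2}\le\prod_s\|D_s(u^4)\|_1^{1/2}.$$
Now use $\|D_s(u^4)\|_1\le4\|u\|_6^3\|D_su\|$.

(b) Let $v=R_{\mathsf{ba}}D_{\mathsf c}u$. Then
$$\|D_{\mathsf c}u\|^2=\langle[D_{\mathsf a},D_{\mathsf b}]u,v\rangle\le2E_0(u)^{1/2}E_0(v)^{1/2}.$$
Since $D_sR_{\mathsf{ba}}\in\mathcal I$,
$$E_0(v)\le CE_0(D_{\mathsf c}u)=C\langle D_{\mathsf c}L_0u,D_{\mathsf c}u\rangle\le2C\|L_0u\|\|D_{\mathsf c}u\|.$$

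(c) Since $\mathsf c$ is central, $\langle L_0u,(L_n-L_0)u\rangle=\sum_{j=1}^nE_0(D_{\mathsf c^j}u)\ge0$.

(d) Square the inequality $\|D_{\mathsf c}u\|\le\|D_{\mathsf c^j}u\|+\|D_{\mathsf c^{j-1}}u\|$ and sum over $1\le j\le n$. ∎

**Proof of Theorem D.** *Property (V) holds for each $n$.* Let $u_j$ be a minimizing sequence with $\|u_j\|_\infty\to0$. We may assume $u_j\ge0$. Put $\rho_j=L_nu_j-S_nu_j^3$. For $v\in\ell^2$, convexity of $\|\cdot\|_4^2$ gives
$$0\le E_n(u_j+v)-S_n\|u_j+v\|_4^2\le E_n(u_j)-S_n+2\langle\rho_j,v\rangle+4(n+2)\|v\|^2 .$$
Optimizing in $v$ shows that $\|\rho_j\|\to0$. Also $\|u_j^3\|\le\|u_j\|_\infty\to0$, so $\|L_nu_j\|\to0$.

By Lemma 7(c) and (b), $\|L_0u_j\|$ and $\|D_{\mathsf c}u_j\|$ tend to zero. Finally, $E_0(u_j^2)\le4\|u_j\|_\infty^2E_0(u_j)\to0$. Lemma 6 now gives $S_\infty\le S_n$.

*Part 1* follows from (V) and Propositions 3 and 5.

*Part 2.* For $U\in C_c^\infty(\mathbb H)$ put $u_h(\gamma)=U(\delta_h\gamma)$. As $h\to0$,
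$$h^4\|u_h\|_4^4\to\int U^4,\qquad h^2E_0(u_h)\to\int|\nabla_HU|^2,\qquad h^2\|D_{\mathsf c^j}u_h\|^2=O(h^2).$$
Hence $S_n\le S_\infty$ for every $n$.

Suppose that $u\ge0$ is an extremal for $S_n$, with $\|u\|_4=1$. Then $L_nu=S_nu^3$ and $E_0(u)\le S_\infty$. The number $\delta=\|D_{\mathsf c}u\|$ is positive, because $0\neq u\in\ell^4$. By Lemma 7(a) and (c),
$$\|u^3\|\le C\delta,\qquad\|L_0u\|\le S_\infty\|u^3\|\le C\delta .$$
The inequality $(s^2-t^2)^2\le\frac43(s-t)(s^3-t^3)$ gives $E_0(u^2)\le\frac43\langle L_0u,u^3\rangle\le C\delta^2$. Lemma 6 and Lemma 7(d) therefore yield
$$S_\infty\le E_0(u)+C_1\delta^2\le S_\infty-\Big(\frac n4-C_1\Big)\delta^2,$$
with $C_1$ independent of $n$. This is impossible for $n>4C_1$.

So for such $n$ there is no extremal. By Lemma 1 and (V), $S_n=S_\infty$. ∎

## 7. Proof of Theorem C

Let $u>0$ solve (2), and put
$$\sigma=q-1,\qquad\theta=\frac\sigma{p-1}>1,\qquad\eta=d-\frac{p\theta}{\theta-1}.$$
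Then $\eta\le0$ exactly when $q\le p(d-1)/(d-p)$. The constants below do not depend on $u$, and they are uniform for $\sigma$ in compact subsets of $(p-1,\infty)$. We write $Du$ for the difference of $u$ along an edge.

Let $\deg$ be the vertex degree. The equation gives $u^\sigma\le\deg\cdot u^{p-1}$, so $M=\sup u\le C$. It also gives $(u(y)-u(x))_+^{p-1}\le\deg\cdot u(x)^{p-1}$ for $y\sim x$. Thus neighbouring values of $u$ are comparable.

Choose $x_0$ with $u(x_0)>M/2$, and let $|x|$ be the distance from $x_0$. Put
$$\mu(R)=\sum_{|x|\le R}u(x)^\sigma,\qquad Z(R)=R^{-\eta}\mu(R),\qquad R_0=\big\lceil M^{-(\sigma-p+1)/p}\big\rceil .$$

*Step 1: $Z(R_0)\ge c_0>0$.* Let $\psi=M|x|/R_0$. For $l\ge0$, put $w_l=(u-\psi-l)_+$ and $A_l=\{w_l>0\}\subset\{|x|\le R_0\}$. On each edge, $Dw_l=t(Du-D\psi)$ for some $t\in[0,1]$. Young's inequality gives
$$|Du|^{p-2}Du\,Dw_l\ge c|Dw_l|^p-C|D\psi|^p .$$
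Sum this over the edges meeting $A_l$, and use the equation and $M^{\sigma+1}\le C(M/R_0)^p$. We get
$$\sum|Dw_l|^p\le C(M/R_0)^p|A_l|.$$
By (1), for $l'>l$,
$$(l'-l)\,|A_{l'}|^{1/p^*}\le C\frac M{R_0}|A_l|^{1/p}.$$
Stampacchia's iteration lemma [KS, Chapter II, Lemma B.1] turns this into
$$\sup(u-\psi)\le l+C\frac M{R_0}|A_l|^{1/d}.$$
Taking $l=M/4$ gives $|A_{M/4}|\ge cR_0^d$. Hence $\mu(R_0)\ge cM^\sigma R_0^d\ge c_0R_0^\eta$.

*Step 2: growth of $\mu$.* We use the test-function method of Mitidieri and Pohozaev [MP]. Fix $\tau\in(0,p-1)$ with $(1+\tau)(p-1)\le\sigma$. For an integer $R\ge1$, define $t>0$ by
$$R^dt^\sigma=\mu(6R)-\mu(R).$$
Hölder's inequality gives $\sum_{R<|x|\le6R}u^\gamma\le CR^dt^\gamma$ for $0<\gamma\le\sigma$.

Let $\zeta\geq0$ be a $1/R$-Lipschitz cutoff that equals $1$ on $\Omega=\{4R\le|x|\le5R\}$ and vanishes outside $\{3R<|x|<6R\}$. Test $-\Delta_pu\ge0$ with $u^{-\tau}\zeta^p$. Because neighbouring values are comparable, an edge $\{x,y\}$ with $\zeta(x)\ge\zeta(y)$ contributes at most
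$$-c\,\zeta(x)^pu(x)^{-1-\tau}|Du|^p+C\zeta(x)^{p-1}u(x)^{-\tau}|Du|^{p-1}|D\zeta| .$$
The sum of the contributions is nonnegative, so Young's inequality gives
$$\sum_{\text{edges in }\Omega}u^{-1-\tau}|Du|^p\le C\sum u^{p-1-\tau}|D\zeta|^p\le CR^{d-p}t^{p-1-\tau}.$$

Next test (2) with $\min\{1,(5-|x|/R)_+\}$ and apply Hölder's inequality:
$$\mu(R)\le\frac1R\sum_{\text{edges in }\Omega}|Du|^{p-1}\le\frac CR\big(R^{d-p}t^{p-1-\tau}\big)^{\frac{p-1}p}\big(R^dt^{(1+\tau)(p-1)}\big)^{\frac1p}=CR^{d-p}t^{p-1}.$$
Thus $\mu(6R)\ge\mu(R)+cR^{d-(d-p)\theta}\mu(R)^\theta$. Equivalently,
$$Z(6R)\ge6^{-\eta}Z(R)\big(1+cZ(R)^{\theta-1}\big).\tag{16}$$

*Step 3: conclusion.* We have $6^{-\eta}(1+cc_0^{\theta-1})>1$ whenever $\eta\le0$. Because the constants are locally uniform in $\sigma$, the same holds for all sufficiently small $\eta>0$.

For these exponents, Step 1 and (16) show that $Z_j=Z(6^jR_0)$ increases to infinity. Then (16) gives $Z_{j+1}/Z_j\to\infty$. This contradicts $\mu(R)\le CM^\sigma R^d$. ∎
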